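\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\de}{\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{R_{\star}}
\newcommand{\Cs}{C_{\star}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notational remark}

\begin{document}

\title{Third-order phase transition with hard walls: one short proof\\
for the log-gas and the screened Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A repulsive gas squeezed into a ball smaller than its natural support pays an
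excess free energy. Cunden, Facchi, Ligab\`o and Vivo found exact formulae for
this cost, and deduced a third-order phase transition, i) for the log-gas on the
line and ii) for the Yukawa gas in any dimension. We obtain both results, and the
constrained equilibrium measures, from one short argument. The free gas is a
mixture of the field-free equilibrium measures of concentric balls, and a wall of
radius $R$ replaces each ball larger than $B_R$ by $B_R$. The mutual energy of two
such measures depends only on the larger radius, and this gives the free energy
in two lines.
\end{abstract}

\section{Introduction and statement of results}
\label{sec:intro}

The free energy of a confined repulsive gas is not analytic at the point where a
hard wall first touches the gas. In many models the singularity is a jump in the
third derivative. Cunden, Facchi, Ligab\`o and Vivo~\cite{CFLV19} established this
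\emph{pulled-to-pushed} transition for two large families of gases, with a
separate calculation for each. Our purpose is to give a simpler proof that serves
for both.

Let $\Phi(x)=\varphi(|x|)$ be an interaction kernel on $\R^d$ and let
$V(x)=v(|x|)$ be a confining potential. For measures $\rho,\tau$ we write
\[
U^{\rho}(x)=\int\Phi(x-y)\,\de\rho(y),\qquad
\langle\rho,\tau\rangle=\iint\Phi(x-y)\,\de\rho(x)\,\de\tau(y).
\]
The mean-field energy of a probability measure $\rho$ is
\begin{equation}
\EE[\rho]=\frac12\langle\rho,\rho\rangle+\int V\,\de\rho ,
\label{eq:energy}
\end{equation}
with $\EE[\rho]=+\infty$ unless both integrals converge absolutely.\footnote{Under
Assumption~\ref{ass} the negative part of $\Phi(x-y)$ is at most
$(1-\epsilon)(V(x)+V(y))+C$ for some $\epsilon>0$. So this convention agrees with
integrating $\frac12(\Phi(x-y)+V(x)+V(y))$, which is bounded below.}

\begin{notation}
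$B_R$ is the closed ball of radius $R$ about the origin, $B_\infty=\R^d$, and
$\PP(B_R)$ is the set of probability measures on $B_R$. The surface measure on
$\{|x|=r\}$ is $S_r$; its mass is $\Omega_dr^{d-1}$, with
$\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. We use $\wedge$ and $\vee$ for minimum and
maximum.
\end{notation}

\subsection{The constrained problem}

Let $\rho_R$ minimise $\EE$ over $\PP(B_R)$. The \emph{excess free energy} is
\begin{equation}
F(R)=\EE[\rho_R]-\EE[\rho_\infty].
\end{equation}
It is the rate, at speed $\beta N^2$, of the probability that all $N$ particles of
the gas at inverse temperature $\beta$ lie in $B_R$; see~\cite{CFLV19}. The free
gas $\rho_\infty$ will fill a ball $B_{\Rs}$. The \emph{pulled phase} is
$R\geq\Rs$ and the \emph{pushed phase} is $R<\Rs$. We say that the transition is
of \emph{third order, with amplitude} $\Cs>0$, if $F>0$ on $(0,\Rs)$, $F=0$ on
$[\Rs,\infty)$, and
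\begin{equation}
F(\Rs)=F'(\Rs)=F''(\Rs)=0,\qquad \lim_{R\uparrow\Rs}F'''(R)=-6\,\Cs .
\label{eq:third}
\end{equation}
In that case $F(R)\sim\Cs(\Rs-R)^3$ as $R\uparrow\Rs$.

One hypothesis on the potential is enough for all the models below.

\begin{assumption}
\label{ass}
$V(x)=v(|x|)$ is in $C^3(\R^d)$ and $v$ is strictly convex. For the Coulomb gas on
the line ($d=1$ and $m=0$ in Section~\ref{sub:Y}) we also require $a^2v'(r)>1$ for
some $r$.
\end{assumption}

It follows that $v'(0)=0$, that $v'$ is strictly increasing, and that $v$ grows at
least linearly. The hypotheses of~\cite{CFLV19} imply Assumption~\ref{ass} (we
read their growth condition for the Coulomb kernel as $V/|\Phi|\to\infty$).
Theorems~\ref{thm:log1}--\ref{thm:Y2} below are Theorems 1, 2, 4 and 5 of that
paper, with the one correction explained in Remark~\ref{rem:exception}.

\subsection{Random matrices: the log-gas on the line}

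The kernel $\Phi(x)=-\log|x|$ in $d=1$ governs the eigenvalues of invariant
Hermitian random matrices. Dean and Majumdar~\cite{DM08} solved the hard-wall
problem for quadratic $V$. Majumdar and Schehr~\cite{MS14} argued that the
transition is of third order whenever the free density has square-root edges.

Let $T_n(\cos\alpha)=\cos n\alpha$ be the Chebyshev polynomials, and set
\begin{equation}
c_n(R)=\frac2\pi\int_{-1}^1\frac{V(Ru)T_n(u)}{\sqrt{1-u^2}}\,\de u,\qquad
P_R(x)=1-\sum_{n\geq1}nc_n(R)\,T_n(x/R).
\label{eq:PR}
\end{equation}

\begin{theorem}
\label{thm:log1}
Let $d=1$, $\Phi(x)=-\log|x|$, and let Assumption~\ref{ass} hold. The equation
$\sum_{n\geq1}nc_n(R)=1$ has a smallest positive solution $\Rs$. For each $R$ the
minimiser is unique, and
\begin{equation}
\de\rho_R(x)=
\begin{cases}
\dfrac{P_R(x)}{\pi\sqrt{R^2-x^2}}\,\one_{|x|<R}\,\de x, & R<\Rs,\\[3mm]
\dfrac1\pi\,Q(x)\sqrt{\Rs^2-x^2}\,\one_{|x|\leq\Rs}\,\de x, & R\geq\Rs .
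\end{cases}
\end{equation}
Here $P_R>0$ on $[-R,R]$ for $R<\Rs$, and
$Q(x)=\lim_{R\uparrow\Rs}P_R(x)/(R^2-x^2)$ extends to a continuous positive
function on $[-\Rs,\Rs]$.
\end{theorem}

\begin{theorem}
\label{thm:log2}
In the setting of Theorem~\ref{thm:log1},
\begin{equation}
F(R)=\frac12\int_{R\wedge\Rs}^{\Rs}\frac{P_r(r)^2}{r}\,\de r .
\label{eq:Flog}
\end{equation}
The transition is of third order, with amplitude $\Cs=\Rs\, Q(\Rs)^2/6$.
\end{theorem}

\subsection{Yukawa and Coulomb gases in any dimension}
\label{sub:Y}

For $a>0$ and $m\geq0$, let $\Phi$ be the fundamental solution
\begin{equation}
\D\Phi=\Omega_d\,\delta,\qquad \D=-a^2\Delta+m^2 ,
\label{eq:D}
\end{equation}
given for $m>0$ by
$\varphi(r)=a^{-2}\Gamma(d/2)^{-1}(m/2ar)^{d/2-1}K_{d/2-1}(mr/a)$. For $m=0$ it is
the Coulomb kernel $\varphi(r)=a^{-2}r^{2-d}/(d-2)$, or $-a^{-2}\log r$ if $d=2$.
The Coulomb case was treated in~\cite{CFLV17}, and the screened case was announced
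in~\cite{CFLV18}. Define
\begin{equation}
\theta(r)=\Bigl(1+\frac{m^2r}{a^2d}\,\frac{\varphi(r)}{|\varphi'(r)|}\Bigr)^{-1},
\qquad
q(r)=\frac{a^2r^{d-1}v'(r)}{\theta(r)}+\frac{m^2}{d}\int_0^r s^dv'(s)\,\de s .
\label{eq:qY}
\end{equation}

\begin{theorem}
\label{thm:Y1}
Let $d\geq1$, let $\Phi$ be as in~\eqref{eq:D}, and let Assumption~\ref{ass} hold.
The equation $q(R)=1$ has a unique positive solution $\Rs$. For each $R$ the
minimiser is unique. It equals $\rho_{\Rs}$ for $R\geq\Rs$, and for $R\leq\Rs$
\begin{equation}
\de\rho_R=\frac{\sigma_R(x)}{\Omega_d}\,\one_{|x|\leq R}\,\de x
+c(R)\,\frac{\de S_R}{\Omega_dR^{d-1}},\qquad
\sigma_R=\D\bigl(\mu(R)-V\bigr)\geq0\ \text{ on }B_R .
\label{eq:rhoY}
\end{equation}
The surface charge and the chemical potential are
\begin{equation}
c(R)=\theta(R)\bigl(1-q(R)\bigr),\qquad
\mu(R)=v(R)+\frac{\varphi(R)}{|\varphi'(R)|}
\Bigl(v'(R)+\frac{c(R)}{a^2R^{d-1}}\Bigr).
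\label{eq:cmu}
\end{equation}
In particular, the wall carries a positive charge exactly when $R<\Rs$.
\end{theorem}

An integration by parts in~\eqref{eq:qY} gives the form in which $c(R)$ and the
equation for $\Rs$ are printed in~\cite{CFLV19}.

\begin{theorem}
\label{thm:Y2}
In the setting of Theorem~\ref{thm:Y1},
\begin{equation}
F(R)=\frac12\int_{R\wedge\Rs}^{\Rs}\frac{c(r)^2}{a^2r^{d-1}}\,\de r .
\label{eq:FY}
\end{equation}
If $d\geq2$ or $m>0$, the transition is of third order, with amplitude
$\Cs=\theta(\Rs)^2q'(\Rs)^2/(6a^2\Rs^{d-1})$. If $d=1$ and $m=0$, the same holds
if and only if $v''(\Rs)>0$.
\end{theorem}

\begin{remark}
\label{rem:exception}
The last proviso does not appear in~\cite{CFLV19}. It is automatic if strict
convexity is taken to mean $v''>0$, and otherwise it is needed. Take $d=a=1$,
$m=0$ and $V(x)=(15x^2-5x^4+x^6)/16$. Then $V''=\frac{15}{8}(1-x^2)^2$, so $V$ is
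strictly convex. Here $\Rs=1$ and $c(r)=1-v'(r)\sim\frac52(1-r)^3$, so
$F(R)\sim\frac{25}{56}(1-R)^7$.
\end{remark}

\subsection{Idea of the proof and earlier work}

For the log-gas, the proof in~\cite{CFLV19} takes the shape of $\rho_R$ from
classical potential theory, writes the energy as a Chebyshev series, and
differentiates and resums that series. For the Yukawa gas it fixes two parameters
in an ansatz by means of a shell theorem and Bessel function identities, checks
positivity, and substitutes the result into $\EE$. The link between
\eqref{eq:Flog} and~\eqref{eq:FY} is provided there by a heuristic pressure
argument.

We work instead with the equilibrium measure $\omega_r$ of the ball $B_r$
\emph{without} external field, and with its energy $W(r)$. The free gas is a
mixture of these layers, $\rho_\infty=\int_0^{\Rs}\omega_r\,\de q(r)$. The wall
replaces $\omega_r$ by $\omega_{r\wedge R}$, and in both models
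\[
-F'(R)=\tfrac12\,|W'(R)|\,\bigl(1-q(R)\bigr)^2\qquad(R<\Rs).
\]
The quantity $1-q(R)$ is the total mass of the layers stopped by the wall. It
vanishes linearly at $\Rs$, which explains the exponent $3$.

Several ingredients are known. For the free log-gas, the decomposition into layers
and the companion formula~\eqref{eq:H2} for $V$ are the symmetric case of a
theorem of Buyarov and Rakhmanov~\cite{BR99}, and $q(\Rs)=1$ is the
Mhaskar--Rakhmanov--Saff equation~\cite{MS85,ST97}. Replacing $\omega_r$ by
$\omega_{r\wedge R}$ is an instance of balayage, a standard tool for hard walls;
see~\cite{ST97} and, for planar Coulomb gases,~\cite{Ch23}. The identity
$\langle\omega_r,\omega_s\rangle=W(r\vee s)$ is familiar from the circle averages
of the Gaussian free field~\cite{DS11}. Truncating a kernel to smear a point
charge, as we do in Section~\ref{sec:Y}, is also a known device~\cite{PS17}. What
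we add is the layer decomposition of the Yukawa gas and the resulting common
derivation of $F$. We prove every one of these ingredients in the form used. For
related explicit results on Riesz gases, obtained by other methods,
see~\cite{KKKMMS22,BFMS26}.

\subsection{Outline}

Section~\ref{sec:var} solves the constrained problem under two hypotheses, one on
the kernel and one on the potential. Sections~\ref{sec:log} and~\ref{sec:Y} verify
them for the log-gas and the Yukawa gas. Appendix~\ref{app} recalls why the
kernels are positive definite.

\section{The constrained equilibrium problem, layer by layer}
\label{sec:var}

Throughout, $\Phi$ is one of the kernels above and Assumption~\ref{ass} holds. We
need the following standard fact, proved in Appendix~\ref{app}.

\begin{lemma}
\label{lem:pd}
If $\tau\neq0$ is a finite signed measure of total mass zero and
$\iint|\Phi(x-y)|\,\de|\tau|\,\de|\tau|<\infty$, then $\langle\tau,\tau\rangle>0$.
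\end{lemma}

The two hypotheses are these.
\begin{itemize}
\item[(H1)] There are measures $\omega_r\in\PP(B_r)$, weakly continuous in $r>0$,
and a smooth function $W$ with $W'<0$, such that
\begin{equation}
U^{\omega_r}=W(r)-g_r,\qquad g_r\geq0\ \text{ on }\R^d,\qquad g_r=0\ \text{ on }B_r .
\label{eq:H1}
\end{equation}
\item[(H2)] There is a strictly increasing $q\in C[0,\infty)\cap C^2(0,\infty)$,
with $q(0)=0$ and $q(\Rs)=1$ for some $\Rs$, such that
\begin{equation}
V(x)=V(0)+\int_0^\infty g_r(x)\,\de q(r),\qquad x\in\R^d .
\label{eq:H2}
\end{equation}
\end{itemize}

\begin{proposition}
\label{prop}
Assume \textup{(H1)} and \textup{(H2)}. For $0<R\leq\infty$ the unique minimiser of
$\EE$ over $\PP(B_R)$ is
\begin{equation}
\rho_R=\int_0^{\Rs}\omega_{r\wedge R}\,\de q(r),
\label{eq:rho}
\end{equation}
and $U^{\rho_R}+V$ equals a constant $\mu(R)$ on $B_{R\wedge\Rs}$. Moreover,
\begin{equation}
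F(R)=\frac12\int_{R\wedge\Rs}^{\Rs}|W'(t)|\,\bigl(1-q(t)\bigr)^2\,\de t .
\label{eq:F}
\end{equation}
The transition is of third order if and only if $q'(\Rs)\neq0$, and then
$\Cs=|W'(\Rs)|\,q'(\Rs)^2/6$.
\end{proposition}

\begin{proof}
\emph{The minimiser.} Define the probability measure $\rho_R$ by~\eqref{eq:rho},
and put
\[
\mu(R)=V(0)+\int_0^{\Rs}W(r\wedge R)\,\de q(r),\qquad
h(x)=\int_{\Rs}^\infty g_r(x)\,\de q(r).
\]
The first integral converges. Indeed, at a fixed $x\notin B_{\Rs}$ we have
$W(r)=U^{\omega_r}(x)+g_r(x)$, where the first term is bounded for $r\leq\Rs$ and
the second is integrable by~\eqref{eq:H2}. The function $h$ is nonnegative and
vanishes on $B_{\Rs}$.

For $x\in B_R$ we have $g_{r\wedge R}(x)=g_r(x)$, because both sides vanish when
$r\geq R$. Hence \eqref{eq:H1} and~\eqref{eq:H2} give
\begin{equation}
U^{\rho_R}+V=\mu(R)+h\qquad\text{on }B_R .
\label{eq:EL}
\end{equation}
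In particular $\rho_R$ has finite energy. Let $\rho\in\PP(B_R)$ also have finite
energy. The cross term $\langle\rho,\rho_R\rangle$ converges absolutely, since
$U^{\rho_R}\leq\mu(R)-V(0)$, $\Phi(x)\geq-C(1+|x|)$, and $\rho$ has a finite first
moment. Expanding the quadratic functional $\EE$ about $\rho_R$ and
using~\eqref{eq:EL}, we get
\begin{equation}
\EE[\rho]-\EE[\rho_R]=\frac12\langle\rho-\rho_R,\rho-\rho_R\rangle+\int h\,\de\rho .
\label{eq:gap}
\end{equation}
By Lemma~\ref{lem:pd} this is positive unless $\rho=\rho_R$.

\emph{The free energy.} For $R\geq\Rs$ we have $\rho_R=\rho_\infty$, so $F(R)=0$.
Let $R<\Rs$. We use~\eqref{eq:gap} with $\rho_\infty$ as the minimiser and $\rho_R$
as the competitor:
\[
2F(R)=\langle\rho_R-\rho_\infty,\rho_R-\rho_\infty\rangle,\qquad
\rho_R-\rho_\infty=\int_R^{\Rs}(\omega_R-\omega_r)\,\de q(r).
\]
The potential of a layer is constant on every smaller ball, so
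$\langle\omega_r,\omega_s\rangle=W(r\vee s)$. For $r,s\geq R$ this yields
\[
\langle\omega_R-\omega_r,\omega_R-\omega_s\rangle
=W(R)-W(r\wedge s)=\int_R^{\infty}|W'(t)|\,\one_{r>t}\,\one_{s>t}\,\de t .
\]
Integrate against $\de q(r)\,\de q(s)$ over $[R,\Rs]^2$. For $t\leq\Rs$ each
indicator contributes a factor $1-q(t)$, and~\eqref{eq:F} follows.

\emph{The transition.} Since $q<1$ on $(0,\Rs)$, $F$ is positive there. On that
interval $F'=-\frac12|W'|(1-q)^2$, with $q\in C^2$ and $q(\Rs)=1$. So $F'$ and
$F''$ tend to $0$ as $R\uparrow\Rs$, while $F'''\to-|W'(\Rs)|\,q'(\Rs)^2$.
\end{proof}

For $R\leq\Rs$ we will use~\eqref{eq:rho} in the form
\begin{equation}
\rho_R=\int_0^R\omega_r\,\de q(r)+\bigl(1-q(R)\bigr)\,\omega_R .
\label{eq:rho2}
\end{equation}

\section{Proof of Theorems~\ref{thm:log1} and~\ref{thm:log2}}
\label{sec:log}

\paragraph{Hypothesis (H1).}
Let $\omega_r$ be the arcsine law $\de y/(\pi\sqrt{r^2-y^2})$ on $[-r,r]$, that
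is, the law of $r\cos\alpha$ with $\alpha$ uniform on $[0,\pi]$. Write $x\in\R$ as
$x=\frac r2(z+z^{-1})$ with $z$ complex and $|z|\geq1$. Then
$x-r\cos\alpha=\frac{rz}{2}(1-e^{i\alpha}/z)(1-e^{-i\alpha}/z)$. The series of the
logarithm gives, in $L^2(\de\alpha)$,
\begin{equation}
-\log|x-r\cos\alpha|=\log\frac2r-\log|z|
+\sum_{n\geq1}\frac2n\,\mathrm{Re}(z^{-n})\cos n\alpha .
\label{eq:Fourier}
\end{equation}
(For $|z|=1$ this classical expansion is also the starting point
of~\cite{CFLV19}.) Averaging over $\alpha$ proves (H1), with
\[
W(r)=\log\frac2r,\qquad g_r(x)=\log|z|=\one_{|x|>r}\,\arcosh\frac{|x|}{r}.
\]

\paragraph{Hypothesis (H2).}
Set
\[
q(r)=\int yV'(y)\,\de\omega_r(y)=\frac2\pi\int_0^r\frac{yV'(y)}{\sqrt{r^2-y^2}}\,\de y .
\]
The substitution $y=r\cos\alpha$ shows that $q$ is $C^2$, that $q(0)=0$ and
$q(\infty)=\infty$, and that
\[
\kappa(r):=\frac{q'(r)}{r}
=\frac1\pi\int_0^\pi\Bigl[\frac{V'(y)}{y}+V''(y)\Bigr]_{y=r\cos\alpha}
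\cos^2\!\alpha\,\de\alpha
\]
is continuous on $[0,\infty)$ and positive for $r>0$. So $q(\Rs)=1$ has a unique
solution, and $q'(\Rs)>0$. For $x>0$, an integration by parts and Fubini's theorem
give
\[
\int_0^x\arcosh\frac xr\,\de q(r)
=\int_0^x\frac{x\,q(r)\,\de r}{r\sqrt{x^2-r^2}}
=\int_0^xV'(y)\Bigl[\frac2\pi\int_y^x
\frac{xy\,\de r}{r\sqrt{(x^2-r^2)(r^2-y^2)}}\Bigr]\de y .
\]
With $u=r^{-2}$ the bracket becomes
$\frac1\pi\int_{x^{-2}}^{y^{-2}}[(y^{-2}-u)(u-x^{-2})]^{-1/2}\,\de u=1$. As $V$ is
even, this proves~\eqref{eq:H2}.

\paragraph{Conclusion.}
Let $R\leq\Rs$. By~\eqref{eq:rho2}, $\de\rho_R=p_R\,\de\omega_R$, where
\begin{align}
p_R(x)&=1-q(R)+\sqrt{R^2-x^2}\int_{|x|}^R\frac{q'(r)\,\de r}{\sqrt{r^2-x^2}}\nonumber\\
&=1-q(R)+(R^2-x^2)\int_0^1\kappa\Bigl(\sqrt{x^2+t^2(R^2-x^2)}\Bigr)\de t .
\label{eq:pR}
\end{align}
Thus $p_R$ is continuous on $[-R,R]$, and it is positive if $R<\Rs$. At $R=\Rs$
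the last integral is the function $Q$ of Theorem~\ref{thm:log1}. It is continuous
and positive, and $Q(\Rs)=q'(\Rs)/\Rs$.

It remains to identify $p_R$ with the series~\eqref{eq:PR}. By~\eqref{eq:Fourier},
for $n\geq1$ the measure $T_n(x/R)\,\de\omega_R(x)$ has potential $T_n(x/R)/n$ on
$[-R,R]$. Integrating $U^{\rho_R}+V=\mu(R)$ against this measure gives
\[
\frac1n\int T_n(x/R)\,p_R(x)\,\de\omega_R(x)+\frac{c_n(R)}{2}=0 .
\]
Also $\int p_R\,\de\omega_R=1$. So $p_R$ and $P_R$ have the same Chebyshev
coefficients. Since $V(R\cos\alpha)$ is $C^2$ in $\alpha$, we have
$\sum n^4c_n^2<\infty$ and hence $\sum n|c_n|<\infty$. Therefore $P_R$ is
continuous and equals $p_R$. At $x=R$ we find
\[
1-\sum_{n\geq1}nc_n(R)=P_R(R)=1-q(R),\qquad 0<R\leq\Rs .
\]
This identifies $\Rs$ and completes Theorem~\ref{thm:log1}. Since $|W'(r)|=1/r$,
it also turns Proposition~\ref{prop} into Theorem~\ref{thm:log2}.\qed

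\begin{example}
For $V(x)=x^2/2$ we have $q(r)=r^2/2$ and $\kappa=1$. Hence $\Rs=\sqrt2$,
$P_R(x)=1+R^2/2-x^2$, and $F'(R)=-(2-R^2)^2/(8R)$ in the pushed phase, with
$\Cs=\sqrt2/6$.
\end{example}

\begin{remark}
It is observed in~\cite{CFLV19} that convexity can be weakened to the one-cut,
off-critical property. This also follows from our argument. Let $V$ be even and
$C^3$, and let $\rho_\infty$ have support $[-\Rs,\Rs]$. For $R\leq\Rs$, the balayage
of $\rho_\infty$ onto $[-R,R]$ is a probability measure of finite energy whose
potential differs from $U^{\rho_\infty}$ by a constant quasi-everywhere on that
interval~\cite[Sect.~II.4]{ST97}. Its total potential $U+V$ is thus constant there,
so it is $\rho_R$. Identity~\eqref{eq:H2} remains true with a signed $\de q$, so the
signed measure~\eqref{eq:rho2} has constant total potential on $[-R,R]$ as well.
By Lemma~\ref{lem:pd} the two measures coincide. In view of~\eqref{eq:pR}, the
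off-critical condition $P_{\Rs}(\Rs)=0\neq P_{\Rs}'(\Rs)$ says that $q(\Rs)=1$ and
$q'(\Rs)\neq0$. The computation of $F$ did not use the sign of $\de q$, so
Theorem~\ref{thm:log2} holds for such $V$.
\end{remark}

\section{Proof of Theorems~\ref{thm:Y1} and~\ref{thm:Y2}}
\label{sec:Y}

No Bessel function identities are needed in this section. Besides~\eqref{eq:D}, we
use only
\begin{equation}
a^2(r^{d-1}\varphi')'=m^2r^{d-1}\varphi\geq0,\qquad
0<-a^2r^{d-1}\varphi'(r)\leq1 .
\label{eq:ode}
\end{equation}
The equation is~\eqref{eq:D} away from the origin. For the inequalities see
Appendix~\ref{app}.

\paragraph{Hypothesis (H1).}
Truncate the kernel at radius $r$, setting $u_r(x)=\varphi(|x|\vee r)$. This
function is constant in $B_r$ and solves $\D u_r=0$ outside, and its radial
derivative jumps by $\varphi'(r)$ across the sphere. Hence $\D u_r=\Omega_d\nu_r$,
where $\nu_r$ is the positive measure
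\[
\de\nu_r=\frac1{\Omega_d}\Bigl(m^2\varphi(r)\,\one_{|x|\leq r}\,\de x
+a^2|\varphi'(r)|\,\de S_r\Bigr).
\]
Because $u_r-\Phi$ has compact support, we may convolve
$\D(u_r-\Phi)=\Omega_d(\nu_r-\delta)$ with $\Phi$ and move $\D$ onto $\Phi$. This
gives $U^{\nu_r}=u_r$ as distributions. The equality holds at every point, since
volume and single-layer potentials of a kernel with at most a Coulomb singularity
are continuous.

The mass of $\nu_r$ and, by~\eqref{eq:ode}, its derivative are
\[
M(r)=\frac{m^2}{d}r^d\varphi(r)-a^2r^{d-1}\varphi'(r),\qquad
M'(r)=\frac{m^2}{d}r^d\varphi'(r).
\]
The fraction of this mass on the sphere is $a^2r^{d-1}|\varphi'|/M$, which is the
function $\theta(r)$ of~\eqref{eq:qY}. So (H1) holds with
\[
\omega_r=\frac{\nu_r}{M(r)},\qquad W(r)=\frac{\varphi(r)}{M(r)},\qquad
g_r(x)=\one_{|x|>r}\,\frac{\varphi(r)-\varphi(|x|)}{M(r)},
\]
and
\begin{equation}
W'=\frac{\varphi'M-\varphi M'}{M^2}=-\frac{a^2r^{d-1}\varphi'^2}{M^2}
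=-\frac{\theta^2}{a^2r^{d-1}} .
\label{eq:Wprime}
\end{equation}

\paragraph{Hypothesis (H2).}
Put $k=v'/|\varphi'|$. By~\eqref{eq:ode},
$\varphi''=m^2\varphi/a^2+(d-1)|\varphi'|/r\geq0$, so $|\varphi'|$ is
nonincreasing. Therefore $k$ is strictly increasing, with $k(0+)=0$, and
\[
v(s)-v(0)=\int_0^sk(t)\,|\varphi'(t)|\,\de t
=\int_0^s\bigl(\varphi(r)-\varphi(s)\bigr)\,\de k(r).
\]
This is~\eqref{eq:H2} with $\de q=M\,\de k$. Since $M$ is bounded near $0$, we can
integrate by parts:
\[
q(r)=M(r)k(r)-\int_0^rM'(s)k(s)\,\de s .
\]
This is the function $q$ of~\eqref{eq:qY}. It is $C^2$ on $(0,\infty)$ and strictly
increasing. As $\theta\leq1$, it is unbounded if $d\geq2$ or $m>0$. In the
remaining case $q=a^2v'$, which exceeds $1$ by Assumption~\ref{ass}. So $\Rs$
exists and is unique. Finally,
\begin{equation}
q'=M\,\frac{v''|\varphi'|+v'\varphi''}{\varphi'^2} .
\label{eq:qprime}
\end{equation}
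If $d\geq2$ or $m>0$, then $\varphi''>0$ and so $q'(\Rs)>0$. Otherwise $q'=a^2v''$.

\paragraph{Conclusion.}
Let $R\leq\Rs$. Applying $\D$ to $U^{\rho_R}=\mu(R)-V$ shows that $\rho_R$ has
density $\sigma_R/\Omega_d$ in the open ball, and $\sigma_R\geq0$ because $\rho_R$
is positive. Only the last term of~\eqref{eq:rho2} charges the sphere $|x|=R$. It
does so uniformly, with mass $c(R)=\theta(R)(1-q(R))$. On that sphere
$U^{\nu_r}=\varphi(R)$ for all $r\leq R$, so~\eqref{eq:rho2} gives
\[
\mu(R)-v(R)=\varphi(R)\Bigl(k(R)+\frac{1-q(R)}{M(R)}\Bigr),
\]
which is the second formula in~\eqref{eq:cmu}. This proves Theorem~\ref{thm:Y1}.
By~\eqref{eq:Wprime}, $|W'|(1-q)^2=c^2/(a^2r^{d-1})$. Together
with~\eqref{eq:qprime}, this turns Proposition~\ref{prop} into
Theorem~\ref{thm:Y2}.\qed

\begin{remark}
The Thomas--Fermi gas of~\cite{CFLV18} ($a=0$, $m=1$) needs no limiting procedure.
Here $\langle\rho,\tau\rangle=\Omega_d\int\rho\tau\,\de x$ on square-integrable
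densities, so Lemma~\ref{lem:pd} is obvious. Let $\omega_r$ be uniform on $B_r$.
Then (H1) and (H2) hold with $W(r)=d/r^d$, $g_r=W(r)\one_{|x|>r}$ and
$q(r)=d^{-1}\int_0^rs^dv'(s)\,\de s$, and the proof of Proposition~\ref{prop}
applies. Since $\mu(r)-v(r)=W(r)(1-q(r))$, we obtain
$F(R)=\frac12\int_{R\wedge\Rs}^{\Rs}(\mu(r)-v(r))^2r^{d-1}\,\de r$. The transition
is of third order because $q'(\Rs)>0$.
\end{remark}

\appendix
\section{Positivity of the kernels}
\label{app}

We follow the classical method of writing the kernel as a superposition of
Gaussians~\cite{Sch38}. All our kernels satisfy
\begin{equation}
\varphi(r)-\varphi(1)=\int_0^\infty\bigl(e^{-tr^2}-e^{-t}\bigr)\,w(t)\,\de t ,
\label{eq:Gauss}
\end{equation}
with $w(t)=1/(2t)$ for the log-gas and
\[
w(t)=\frac{t^{d/2-2}\,e^{-m^2/(4a^2t)}}{2a^2\,\Gamma(d/2)}
\]
for the kernel~\eqref{eq:D}. For the logarithm and for $m=0$, one checks this by
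differentiating in $r$. For $m>0$, the integral representation of
$K_\nu$~\cite[Eq.~10.32.10]{NIST} reads
$\varphi(r)=\int_0^\infty e^{-tr^2}w(t)\,\de t$, so in particular $\varphi>0$.
Differentiating~\eqref{eq:Gauss} shows that $-\varphi'$ is positive and is largest
at $m=0$, where it equals $a^{-2}r^{1-d}$. This gives the inequalities
in~\eqref{eq:ode}.

\begin{proof}[Proof of Lemma~\ref{lem:pd}]
For fixed $r$ the integrand in~\eqref{eq:Gauss} has one sign, so the integrability
hypothesis allows us to use Fubini's theorem. Constants drop out because $\tau$
has mass zero, and therefore
\[
\langle\tau,\tau\rangle
=\int_0^\infty w(t)\iint e^{-t|x-y|^2}\,\de\tau(x)\,\de\tau(y)\,\de t .
\]
The inner double integral is the integral of $|\widehat\tau|^2$ against a Gaussian
density, which is positive for $\tau\neq0$.
\end{proof}

\end{document}
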